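\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\G}{\mathcal G}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\T}{\mathbf T}
\newcommand{\dd}{\mathrm d}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\centerline{\Large\bf The 2-categorical state sum in any signature,}
\smallskip
\centerline{\Large\bf and its evaluation}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Baratin and Freidel computed the $10j$ 2-symbols of the Euclidean 2-group and obtained from them a formal state sum for triangulated 4-manifolds. We compute these symbols in every signature, in particular for the Poincar\'e 2-group, and we evaluate the state sum. On any closed oriented 4-manifold it localizes on the flat connections of the group of motions, and at every regular flat connection its gauge-fixed measure is the adjoint Reidemeister torsion. The identity of torsions behind this result holds in all dimensions $n\ge3$, at every flat connection, with no acyclicity assumption. In dimension four the torsion is fixed by Poincar\'e duality, so the invariant of Korepanov, Baratin and Freidel depends only on the homotopy type. In Euclidean signature, for finite fundamental group, we obtain the partition function in closed form.
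\end{abstract}

\section{Introduction}

A state sum model raises two questions: what its local weights are, and what their sum computes. For the Ponzano--Regge model the answers are the $6j$ symbols and the Reidemeister torsion of flat connections \cite{BNG}. This paper answers both questions for the four-dimensional models built on 2-groups of rotations and translations.

The first line of work concerns the weights. Barrett and Mackaay \cite{BM} and Crane and Sheppeard \cite{CS} proposed to label a triangulation by representations of the Poincar\'e 2-group. Using the representation theory of \cite{BBFW}, Baratin and Freidel \cite{BF} carried out this proposal for the Euclidean 2-group and computed the weight of a 4-simplex. Asante, Dittrich, Girelli, Riello and Tsimiklis \cite{ADGRT} later derived the same Euclidean weight from higher gauge theory on a single 4-simplex.

The second line concerns the sum, which diverges. After gauge fixing \cite{BF07} it leads to an invariant that Korepanov \cite{K} had defined as the torsion of a complex of variations of lengths and angles. Korepanov assumed this complex to be acyclic. He checked the assumption and computed the invariant for $S^4$, and suspected that acyclicity may fail for $S^2\times S^2$. In dimension three, Martyushev expressed the analogous invariant of lens spaces through their Reidemeister torsion, and further relations of this kind were conjectured; see \cite{DKM}. To our knowledge, neither invariant has been identified in general.

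Our results are as follows. Let $E$ be $\R^4$ with a metric of any signature. The representation theory assigns a squared length $2q_e$ to each edge and a character $\lambda_t$ of $\mathrm U(1)$ or $\SO(1,1)$ to each triangle. Theorem~\ref{symbol} gives the weight
\begin{equation}\label{W}
W_\Delta(q,\lambda)=\prod_t V_t\ \prod_\sigma\frac{\cos\big[\sum_{t\subset\sigma}\langle\lambda_t,\phi^\sigma_t\rangle\big]}{V_\sigma}.
\end{equation}
Here $V$ is $k!$ times the volume of a $k$-simplex, and $\phi_t^\sigma$ is a dihedral angle. In a Lorentzian plane this angle consists of a boost parameter and a number of light rays. For a positive metric, (\ref{W}) is the formula of \cite{BF}.

The sum over the $\lambda_t$ selects flat geometries. These have a holonomy $\rho\colon\pi_1(M)\to\SO(E)\ltimes E$, which acts on the Lie algebra $\g$ of this group. Our main result, Theorem~\ref{main}, is that Korepanov's complex $R$ has cohomology $H^\bullet(M;\g_\rho)$ and that
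\begin{equation}\label{intro}
\frac{\prod_tV_t}{\prod_\sigma V_\sigma\prod_eV_e^2}\ \T(R)=\T(M;\g_\rho),
\end{equation}
where $\T$ denotes torsion. Theorem~\ref{duality} computes the right-hand side and shows that it is a homotopy invariant. The model therefore cannot detect exotic smooth structures. Theorem~\ref{sum} relates (\ref{intro}) to the state sum itself, regularized by a cutoff on the spins. It gives the leading term at regular flat connections, and two-sided bounds at all flat connections.

Several ideas in the proofs have precedents. The complex $R$ is a discrete form of Calabi's resolution of the sheaf of Killing fields \cite{Kh}. Christiansen, Hu and Lin \cite{CHL} computed its cohomology for polyhedral domains in $\R^3$, without holonomy or torsion. Cooperband and Ghrist \cite{CG} use exact sequences of hinge and rigid body motions, similar to ours, for origami surfaces. Torsion as a measure on flat connections goes back to Witten \cite{Wi}, and Bonzom and Smerlak \cite{BS} related the divergences of lattice $BF$ theory to twisted cohomology.

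Section~\ref{labels} describes the labels, Section~\ref{symbols} computes the weights, and Section~\ref{evaluation} evaluates the sum. Section~\ref{outlook} lists what remains open.

\section{Labeled triangulations}\label{labels}

Let $E$ be an oriented real vector space of dimension $n$ with a nondegenerate symmetric form $x\cdot y$. We take $n=4$ unless stated otherwise. Let $G=\SO(E)$ be the group of all linear isometries of determinant one, and let $\G=G\ltimes E$. We view the Lie algebra $\g$ of $\G$ as the space of Killing vector fields on $E$.

A \emph{volume} on a vector space is a positive translation-invariant measure. A nondegenerate subspace $P\subset E$ carries the volume defined by an orthonormal basis $(e_a)$, with $e_a\cdot e_b=\pm\delta_{ab}$. The space $\so(P)$ carries the volume defined by the generators $e_a\wedge e_b$, $a<b$. The product volume on $\g=\so(E)\oplus E$ is invariant under $\G$.

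A simplex $\sigma$ in $E$ is \emph{nondegenerate} if each of its faces has an invertible Gram matrix of edge vectors at a vertex. We put $V_\sigma=|\det\mathrm{Gram}|^{1/2}$, with $V_\sigma=1$ for a point, and write $\sigma^\perp$ for the normal space. By Witt's theorem, two nondegenerate $k$-simplices with the same squared edge lengths differ by an element of $\G$, provided they have the same orientation when $k=n$. The pointwise stabilizer of $\sigma$ is $\SO(\sigma^\perp)$. Its Lie algebra is denoted by $\kk_\sigma\subset\g$ and is zero for $k\ge n-1$.

We now describe the representation theory of the 2-group defined by the action of $G$ on $E$, following \cite{BBFW,BF}. Only nondegenerate simplices are needed, since the remaining edge labels form a set of measure zero.

\subsection{Representations on edges}

Each $G$-orbit in $E$ defines an irreducible representation, and the tensor product corresponds to adding vectors. We use the orbits
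\[
X_q=\{x\in E:\ x\cdot x=2q\},\qquad q\ne0,
\]
and integrate the label with the measure $\dd q$. For an edge of length $l$ this is $l\,\dd l$.

\subsection{1-Intertwiners on triangles}

A 1-intertwiner $q\otimes q'\to q''$ is a $G$-equivariant Hilbert bundle over the set of triangles $t=(x,y,x+y)$ with these labels. This set is a single orbit. Irreducible 1-intertwiners therefore correspond to unitary characters of $\SO(t^\perp)$. We orient $t^\perp$ so that $(x,y)$ followed by a positive basis of $t^\perp$ is a positive basis of $E$.

To write these bundles down we need the angle $\angle(u,u')$ between two \emph{unit} vectors of an oriented plane $\Pi$, meaning vectors of square $\pm1$. It takes values in a group $\A$.
\begin{itemize}
\item If $\Pi$ is definite, then $\A=\R/2\pi\Z$ and $\angle$ is the usual counterclockwise angle.
\item If $\Pi$ is Lorentzian, then $\A=\R\times\Z/4$. Choose a positive basis of null vectors with $2\ell_+\cdot\ell_-=1$. A unit vector has the form $\pm e^{\theta}\ell_+\pm e^{-\theta}\ell_-$. Number the sign pairs $(+,+),(-,+),(-,-),(+,-)$ by $m=0,1,2,3$, and put $\angle(u,u')=(\theta'-\theta,m'-m)$. A different choice of basis shifts $(\theta,m)$ by a constant.
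\end{itemize}
The second definition is a version of Sorkin's Lorentzian angle \cite{So}. In both cases angles are additive, are preserved by oriented isometries, and change sign with the orientation. The map $h\mapsto\angle(u,hu)$ does not depend on $u$. It identifies $\SO(\Pi)$ with $\A$ in the first case and with $\R\times\{0,2\}$ in the second.

The characters of $\SO(\Pi)$ are the restrictions of the characters $e^{i\langle\lambda,\cdot\rangle}$ of $\A$ listed here, together with their Plancherel measure:
\[
\begin{array}{l|l|l|l}
\Pi&\lambda&\text{pairing}&\int\dd\lambda\\ \hline
\text{definite}&s\in\Z&\langle\lambda,\theta\rangle=s\theta&\frac1{2\pi}\sum_s\\[2pt]
\text{Lorentzian}&(s,p)\in\R\times\{0,1\}&\langle\lambda,(\theta,m)\rangle=s\theta+\frac\pi2pm&\frac1{4\pi}\sum_p\int\dd s
\end{array}
\]
In Minkowski space the first row applies to timelike triangles and the second to spacelike ones.

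Let $\LL_t$ be the complex line spanned by unit vectors $[u]$, one for each unit vector $u\in t^\perp$, subject to
\begin{equation}\label{line}
[u']=e^{i\langle\lambda,\angle(u,u')\rangle}\,[u].
\end{equation}
The action $g[u]=[gu]$ makes these lines an equivariant bundle, on which the stabilizer of $t$ acts by the character $\lambda$. This is the 1-intertwiner labeled by $\lambda$.

\subsection{2-Intertwiners on tetrahedra}

A 2-intertwiner on a tetrahedron $\tau=[1234]$ is an equivariant family of maps
\[
m_\tau\colon\LL_{123}\otimes\LL_{134}\to\LL_{234}\otimes\LL_{124},
\]
indexed by the embeddings of $\tau$ in $E$ up to translation. The group $G$ acts simply transitively on these, so $m_\tau$ is unique up to a scalar.

For a face $t\subset\tau$, let $u_{t,\tau}\in t^\perp$ be the unit vector tangent to $\tau$ and pointing into it. It exists because $\tau$ is nondegenerate. Writing $[\tau:t]=\pm1$ for the incidence number, we normalize
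\begin{equation}\label{m}
m_\tau=\bigotimes_{t\subset\tau}[u_{t,\tau}]^{\otimes[\tau:t]},
\end{equation}
where the power $-1$ denotes the dual vector. We take the dual 2-intertwiner to be $m_\tau^{-1}$, so tetrahedra carry no weight. The normalization of \cite{BF} differs from this one and produces signs, which cancel on a closed manifold.

\section{$10j$ 2-symbols}\label{symbols}

\subsection{Definition}

Embed the labeled 4-simplex $\sigma=[12345]$ in $E$, with vertices $x_1=0,x_2,\dots,x_5$. Let $\mathcal M(x)$ be the composite of the five 2-intertwiners $m_\tau^{[\sigma:\tau]}$. Each line $\LL_t$ occurs once in a source and once in a target, and contracting all ten lines gives a $G$-invariant number $\Tr\mathcal M(x)$.

As in \cite{BF}, the $10j$ 2-symbol $\{q,\lambda\}$ is obtained by disintegrating the integral of this trace over the edge labels. Since $G$ may be noncompact, we work per unit of Haar measure $\dd g$. For every test function $f$ we require
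\begin{equation}\label{def}
\int_{E^4/G}\frac{\dd^4x_2\cdots\dd^4x_5}{\dd g}\,f(q)\Tr\mathcal M(x)=2\int\prod_e\dd q_e\,f(q)\,\{q,\lambda\}.
\end{equation}

\subsection{Explicit computation}

\subsubsection{The measure}

The following form of a classical Jacobian will be needed for simplices of all dimensions.

\begin{lemma}\label{jac}
Let $n$ be arbitrary and let $\sigma=[x_0\dots x_k]$ be nondegenerate. The sequence
\[
0\to\g/\kk_\sigma\to E^{k+1}\to\R^{k(k+1)/2}\to0,
\]
given by evaluation at the vertices and by the variation of the $q_e$, is exact. The volumes are related by
\[
\prod_i\dd^nx_i=V_\sigma^{\,n-k-1}\ \dd(\g/\kk_\sigma)\prod_e\dd q_e.
\]
\end{lemma}

\begin{proof}
Translations account for $x_0$, which we place at the origin. Let $P$ be the span of $x_1,\dots,x_k$ and let $X$ be their matrix in an orthonormal basis of $P$, so that $|\det X|=V_\sigma$. A displacement of these vertices is uniquely of the form $(B+B')X$, with $B\in\mathrm{End}(P)$ and $B'\in\Hom(P,P^\perp)$. Its volume is $V_\sigma^n\,\dd B\,\dd B'$.

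The space $\so(E)/\so(P^\perp)=\so(P)\oplus\Hom(P,P^\perp)$ gives the skew $B$ and all $B'$. The Gram matrix $\Gamma$ varies by $X^TSX$, where $S_{ab}=Be_a\cdot e_b+e_a\cdot Be_b$. This proves exactness. Moreover
\[
\dd B=\dd(\so(P))\prod_a\dd\tfrac{S_{aa}}2\prod_{a<b}\dd S_{ab},\qquad
\prod_e\dd q_e=\prod_a\dd\tfrac{\Gamma_{aa}}2\prod_{a<b}\dd\Gamma_{ab}.
\]
The map $S\mapsto X^TSX$ has Jacobian $V_\sigma^{k+1}$, and the formula follows.
\end{proof}

For $n=k=4$ there are two orbits with given labels, distinguished by the orientation $\eta=\pm1$. The measure in (\ref{def}) is thus $V_\sigma^{-1}\prod_e\dd q_e\sum_\eta$. For $n=4$ and $k=2$, the lemma says that the set of triangles with given labels has density $V_t$ relative to the invariant measure on $G/\SO(t^\perp)$. This is the triangle weight, twice the area as in \cite{BF}.

\subsubsection{The trace and the dihedral angles}

Let $\tau,\tau'$ be the two tetrahedra of $\sigma$ containing $t$, and put $u=u_{t,\tau}$ and $u'=u_{t,\tau'}$. The \emph{dihedral angle} $\phi_t^\sigma$ is $\angle(u,u')$, measured in the orientation for which $(u,u')$ is a positive basis. It is symmetric in $\tau,\tau'$ and depends only on the edge labels.

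Explicitly, let $c=u\cdot u'$. In a definite plane, $\phi_t^\sigma=\arccos(c/(u\cdot u))$. In a Lorentzian plane, $\phi^\sigma_t=(\theta,m)$, where $m\in\{0,1,2\}$ counts the light rays between $u$ and $u'$, and
\[
\theta=-\operatorname{sgn}(c)\operatorname{arcosh}|c|\quad(m=0,2),\qquad\theta=-\operatorname{arsinh}c\quad(m=1).
\]

\begin{theorem}\label{symbol}
In every signature, if the labels $q$ are those of a nondegenerate 4-simplex $\sigma$ in $E$, then
\[
\{q,\lambda\}=\frac{\cos\big[\sum_{t\subset\sigma}\langle\lambda_t,\phi_t^\sigma\rangle\big]}{V_\sigma}.
\]
For almost all other labels the symbol is zero.
\end{theorem}

\begin{proof}
Fix a triangle $t=[klm]$ with $k<l<m$. Let $i,j$ be the other two vertices, and let $\varsigma$ be the sign of the permutation $(klmij)$. Write $u_i,u_j$ for the unit vectors of the tetrahedra $t\cup i$ and $t\cup j$. The product $[\sigma:\tau][\tau:t]$ equals $-\varsigma$ for the first and $+\varsigma$ for the second. By (\ref{m}) and (\ref{line}), contracting $\LL_t$ gives the factor
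\[
\exp\big(i\varsigma\langle\lambda_t,\angle(u_i,u_j)\rangle\big).
\]
The basis $(u_i,u_j)$ of $t^\perp$ has the sign of $\det(x_l-x_k,x_m-x_k,x_i-x_k,x_j-x_k)$, which is $\varsigma\eta$. Hence $\angle(u_i,u_j)=\varsigma\eta\,\phi_t^\sigma$, and
\[
\Tr\mathcal M=\exp\Big(i\eta\sum_t\langle\lambda_t,\phi_t^\sigma\rangle\Big).
\]
Now insert this in (\ref{def}), apply Lemma~\ref{jac} and sum over $\eta$.
\end{proof}

\subsection{State sum model}

Let $\Delta$ be a combinatorial triangulation of a closed, connected, oriented manifold $M$. Let $N_k$ be the number of $k$-simplices, $\chi$ the Euler characteristic and $\pi=\pi_1(M)$. The product of the triangle weights and the 2-symbols is (\ref{W}).

A \emph{geometry} $z=(q,\eta)$ consists of edge labels for which each 4-simplex has a nondegenerate embedding in $E$, together with a sign $\eta_\sigma$ for each 4-simplex. We interpret $\eta_\sigma$ as the orientation of the embedding relative to that of $M$. The \emph{deficit angles} are
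\[
\omega_t=\sum_{\sigma\supset t}\eta_\sigma\phi_t^\sigma\in\A .
\]
For a continuous, compactly supported function $f$ on the space of geometries, and for $\eps>0$, define
\begin{equation}\label{Z}
Z_\eps(f)=\sum_\eta\int\prod_e\dd q_e\ f(q,\eta)\,\frac{\prod_tV_t}{\prod_\sigma V_\sigma}\prod_t\int\dd\lambda_t\,e^{-\eps s_t^2/2+i\langle\lambda_t,\omega_t\rangle}.
\end{equation}
This converges absolutely. Expanding the cosines shows that $f=1$, $\eps=0$ gives the formal sum of the weights (\ref{W}), multiplied by $2^{N_4}$.

\section{Evaluation of the state sum}\label{evaluation}

In Sections~\ref{flat} and \ref{torsion}, $M$ and $E$ have any dimension $n\ge3$. The letter $t$ then denotes a \emph{hinge}, that is, an $(n-2)$-simplex. Geometries, dihedral angles and deficit angles are defined as before.

\subsection{Flat geometries}\label{flat}

Once an $n$-simplex is embedded with orientation $\eta_\sigma$, each neighbor has a unique embedding that agrees on the common facet and has the prescribed orientation. We can therefore continue an embedding along any path in the dual graph.

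Let $v_0,\dots,v_r=v_0$ be the link of an oriented hinge $t$, ordered so that the simplices $\sigma_i=[t\,v_{i-1}v_i]$ are positively oriented in $M$. Continue an embedding around $t$, and let $u_i\in t^\perp$ be the inward unit vector of the facet $[t\,v_i]$. Then $\angle(u_{i-1},u_i)=\eta_{\sigma_i}\phi_t^{\sigma_i}$, so $\angle(u_0,u_r)=\omega_t$. The first and last facets are two copies of the same facet. Hence $\omega_t$ lies in $\SO(t^\perp)\subset\A$, and \emph{the holonomy around $t$ is the rotation about $t$ by $\omega_t$}.

Let $\F$ be the set of \emph{flat} geometries, those with all $\omega_t=0$. Let $\tilde\Delta$ be the universal cover of $\Delta$. The next lemma is the usual developing construction, as in \cite{K}.

\begin{lemma}\label{develop}
$\F$ is the quotient by $\G$ of the set of pairs $(\rho,x)$, where $\rho\in\Hom(\pi,\G)$ and $x$ is a $\rho$-equivariant map from the vertices of $\tilde\Delta$ to $E$ for which all simplices are nondegenerate. Every $\rho$ occurs.
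\end{lemma}

\begin{proof}
The dual 2-skeleton of $\tilde\Delta$ is simply connected, and its 2-cells correspond to hinges. For a flat geometry, continuation is therefore independent of the path. The $n$-simplices containing a vertex are connected through facets containing it, so each vertex gets a single position. A deck transformation $\gamma$ changes the result by a unique motion $\rho(\gamma)$. Conversely, a pair $(\rho,x)$ defines a geometry with trivial holonomy around each hinge.

For a given $\rho$, the map $x$ is freely determined by its values on one lift of each vertex. The vertices of a simplex lie in distinct $\pi$-orbits, so a generic choice is nondegenerate.
\end{proof}

The action of $\G$ on these pairs is free and proper, because a motion is determined by its effect on one $n$-simplex.

\subsection{Relation to Reidemeister torsion}\label{torsion}

Let $C$ be a finite cochain complex with volumes $\mu_d$ on $C^d$. Choose volumes $\nu_d$ on $H^d(C)$ and $\beta_d$ on the coboundaries in $C^d$. Define $c_d>0$ by $\mu_d=c_d\,\beta_d\nu_d\beta_{d+1}$, and put
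\[
T(C;\nu)=\prod_dc_d^{(-1)^{d+1}},\qquad \T(C)=T(C;\nu)\bigotimes_d\nu_d^{(-1)^{d+1}}.
\]
The number $T(C;\nu)$ does not depend on $\beta$, and the \emph{torsion} $\T(C)$ does not depend on $\nu$ either. We use three standard facts \cite{Mi}.
\begin{itemize}
\item[(T1)] For a short exact sequence $0\to C'\to C\to C''\to0$ with compatible volumes, $\T(C)=\T(C')\T(C'')$. The two sides are compared through the long exact sequence.
\item[(T2)] For a complex of free abelian groups with free cohomology, $T=1$ when all volumes come from integral bases.
\item[(T3)] For a local system $\mathcal V$ on $M$ with an invariant volume, the torsion of the cellular cochain complex is invariant under subdivision. In particular $\Delta$ and its dual cell decomposition give the same result. This is the \emph{Reidemeister torsion} $\T(M;\mathcal V)$.
\end{itemize}

Fix a flat geometry $[\rho,x]$, and let $\g_\rho$ be the local system defined by $\mathrm{Ad}\,\rho$. From now on, a direct sum over simplices means the space of $\pi$-equivariant families indexed by the simplices of $\tilde\Delta$. It carries the product volume over one lift of each simplex.

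The cochain complex of the dual cell decomposition is
\[
C^d=\bigoplus_{\dim\sigma=n-d}\g,\qquad(\delta a)_\tau=\sum_{\sigma\supset\tau}[\sigma:\tau]\,a_\sigma .
\]
Since $\kk_\sigma\subset\kk_\tau$ when $\tau\subset\sigma$, the spaces $K^d=\bigoplus\kk_\sigma$ form a subcomplex, with $K^0=K^1=0$. For a hinge, $\kk_t$ is spanned by the unit generator $J_t$ of rotations or boosts. Consider the sequence $R$, in degrees $0$ to $n$:
\[
R^0=\bigoplus_vE\ \xrightarrow{r_0}\ R^1=\bigoplus_e\R\ \xrightarrow{r_1}\ K^2\ \xrightarrow{\delta}\ K^3\ \xrightarrow{\delta}\cdots\xrightarrow{\delta}\ K^n .
\]
The map $r_0$ sends a displacement of the vertices to the variation $\dot q$ of the labels, and $r_1(\dot q)=(\dot\omega_tJ_t)_t$. The map $K^2\to K^3$ expresses the linearized Bianchi identities. Finally put
\[
w=\prod_\sigma V_\sigma^{(-1)^d(d-1)},\qquad d=n-\dim\sigma,
\]
where the product is over all simplices of $\Delta$. For $n=4$ this is the prefactor in (\ref{intro}).

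\begin{theorem}\label{main}
For every $n\ge3$, every signature and every flat geometry $[\rho,x]$, the sequence $R$ is a complex. There are canonical isomorphisms $H^d(R)\cong H^d(M;\g_\rho)$, under which
\[
w\,\T(R)=\T(M;\g_\rho).
\]
\end{theorem}

\begin{proof}
Let $Q=C/K$, with the quotient volumes. Let $Y$ be the two-term complex $R^0\to R^1$. We first compare $Q$ with $Y$, and then put $K$ back.

\smallskip\noindent\emph{Step 1: $H(Q)\cong H(Y)$ and $\T(Q)=w\,\T(Y)$.} Define
\[
A^d=\bigoplus_{\dim\sigma=n-d}\ \bigoplus_{v\in\sigma}E,\qquad
L^d=\bigoplus_{\dim\sigma=n-d}\ \bigoplus_{e\subset\sigma}\R,
\]
with differential given by the signed sum of restrictions to faces. Lemma~\ref{jac}, applied to each simplex, gives an exact sequence of complexes
\begin{equation}\label{ses}
0\to Q\to A\to L\to0 .
\end{equation}

The complex $A$ is a direct sum over the vertices $v$ of $\Delta$. The summand of $v$ is $E$ tensored with the integral chain complex of the simplices containing a lift of $v$. That chain complex computes the local homology of $M$ at $v$. Its only nonzero homology group is a copy of $\Z$ in degree $d=0$, generated by the sum of the positively oriented $n$-simplices. So the cohomology of $A$ is $R^0$, in degree zero, and by (T2) its torsion is $1$ relative to the given volume of $R^0$. The same argument at an interior point of each edge shows that $L$ has cohomology $R^1$, in degree zero, and torsion $1$.

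The long exact sequence of (\ref{ses}) is therefore
\[
0\to H^0(Q)\to R^0\xrightarrow{r_0}R^1\to H^1(Q)\to0,
\]
and $H^d(Q)=0$ for $d\ge2$. This identifies $H(Q)$ with $H(Y)$.

By Lemma~\ref{jac}, the volumes in (\ref{ses}) become compatible if the volume of each $\g/\kk_\sigma$ is multiplied by $V_\sigma^{d-1}$. This rescaling multiplies $\T(Q)$ by $w^{-1}$. So (T1) gives $w^{-1}\T(Q)=\T(A)\T(L)^{-1}=\T(Y)$.

\smallskip\noindent\emph{Step 2: the composite $R^1\to H^1(Q)\to H^2(K)\subset K^2$ is $r_1$.} Here the second arrow is the connecting map of $0\to K\to C\to Q\to0$.

Take a curve of edge labels with velocity $\dot q$. Deform the embedding of each $n$-simplex separately, and equivariantly, so as to realize these labels. The velocities $\xi_\sigma$ of the vertices form an element $\xi\in A^0$ that lifts $\dot q$. The image of $\dot q$ in $H^1(Q)$ is represented by $a=\delta\xi\in Q^1=C^1$, and its image in $H^2(K)$ is $\delta a$.

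Fix a hinge $t$, and use the notation of Section~\ref{flat}, with $\sigma_{r+1}=\sigma_1$. Let $g_i\in\G$ be the motion carrying the copy of the facet $\tau_i=[t\,v_i]$ in $\sigma_i$ to its copy in $\sigma_{i+1}$. It starts at the identity, and its velocity $\dot g_i\in\g$ agrees with $\xi_{\sigma_{i+1}}-\xi_{\sigma_i}$ on $\tau_i$. The incidence numbers are
\[
[\sigma_{i+1}:\tau_i]=(-1)^n,\qquad[\sigma_i:\tau_i]=[\tau_i:t]=(-1)^{n-1}.
\]
Hence $a_{\tau_i}=(-1)^n\dot g_i$ and $(\delta a)_t=-\sum_i\dot g_i$.

On the other hand, the holonomy around $t$ is $g_1^{-1}\cdots g_r^{-1}$, and it is the rotation by $\omega_t$. Differentiating at the flat geometry gives $-\sum_i\dot g_i=\dot\omega_tJ_t$, as claimed.

\smallskip\noindent\emph{Step 3.} By Step 2, $r_1r_0=0$ and $\delta r_1=0$, so $R$ is a complex. The two exact sequences
\[
0\to K\to C\to Q\to0,\qquad 0\to K\to R\to Y\to0
\]
have the same connecting map $\partial\colon H^1(Y)\to H^2(K)$, and all other connecting maps vanish. Thus $H^d(C)$ and $H^d(R)$ are both equal to $H^0(Y)$ for $d=0$, to $\ker\partial$ for $d=1$, to $\operatorname{coker}\partial$ for $d=2$, and to $H^d(K)$ for $d\ge3$. This identifies the two long exact sequences. By (T1) and Step 1,
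\[
\T(C)=\T(K)\T(Q)=w\,\T(K)\T(Y)=w\,\T(R).\qedhere
\]
\end{proof}

In view of (T3), this proves at once that $w\,\T(R)$ is invariant under all Pachner moves and independent of $x$.

For $n=3$ and Euclidean $E$, the quantity $w\,\T(R)$ is Korepanov's invariant of 3-manifolds \cite[II, Theorem 1]{K}. Since $\so(E)\cong E$, (T1) shows that it is the square of the Reidemeister torsion of the linear holonomy. For lens spaces this agrees, up to sign, with Martyushev's value $p^{-2}\big(4\sin\frac{\pi k}p\sin\frac{\pi kq}p\big)^4$, quoted in \cite{DKM}.

\subsection{The invariant in dimension four}

Let $n=4$ again, and let $\mathcal V$ be a local system with an invariant nondegenerate symmetric form. The cup product pairs $H^d(M;\mathcal V)$ with $H^{4-d}(M;\mathcal V)$. Choose any volumes $\nu_0,\nu_1$, and let $\nu_4,\nu_3$ be their duals. Let $\nu_2$ be the volume for which the intersection form has determinant $\pm1$. The element
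\[
\mathbf P(\mathcal V)=\nu_0^{-1}\,\nu_1\,\nu_2^{-1}\,\nu_3\,\nu_4^{-1}
\]
does not depend on these choices.

The system $\g_\rho$ is an extension $0\to E_\rho\to\g_\rho\to\so(E)_\rho\to0$ of two such systems, both defined by the linear part of $\rho$.

\begin{theorem}\label{duality}
For $n=4$, every signature and every flat geometry,
\[
w\,\T(R)=\mathbf P(E_\rho)\,\mathbf P(\so(E)_\rho),
\]
where the two sides are compared through the long exact sequence of this extension. In particular $w\,\T(R)$ is a homotopy invariant of the pair $(M,\rho)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and (T1), it suffices to show that $\T(M;\mathcal V)=\mathbf P(\mathcal V)$. This is Milnor's duality argument \cite{Mi2}.

The cochain complex of the dual cells is the transpose of the simplicial cochain complex, with degree $d$ exchanged for $4-d$. The pairing between them induces the cup product pairing, up to sign. Transposition with dual volumes inverts each $c_d$, and $d$ and $4-d$ have the same parity. For the self-dual volumes $\nu$ chosen above, (T3) therefore gives $T=T^{-1}$, so $T=1$.

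A homotopy equivalence preserves the cohomology groups, the long exact sequence and, up to sign, the pairings.
\end{proof}

We can now settle the questions left open in \cite{K}. Take $E$ Euclidean and $\rho$ trivial, the case for which all the terms of the complex are made explicit there.

\begin{corollary}\label{kor}
For trivial $\rho$, Korepanov's complex is acyclic if and only if $M$ is a rational homology sphere. In that case his invariant takes the same value as on $S^4$.
\end{corollary}

\begin{proof}
Korepanov's complex \cite[III, Sections 3--4]{K} is obtained from $R$ by three changes. He attaches $H^0\cong\g$ on the left and $H^4\cong\g$ on the right, with their standard volumes, and adjoins to $R^0$ any deformations of $\rho$. He uses the coordinates $2q_e$ on $R^1$. He multiplies the coordinates on each $\kk_e\cong e^\perp$ by the length $l_e$.

By Theorem~\ref{main}, the cohomology at $K^2$ and $K^3$ is $H^2(M;\R)\otimes\g$ and $H^3(M;\R)\otimes\g$. These vanish exactly for rational homology spheres. In that case $H^1=0$ as well, and the complex is acyclic with torsion $\tau_K=2^{N_1}\prod_el_e^3\ T(R;\nu)$.

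Up to a universal constant, his invariant is
\[
I=(2^83^6)^{N_0}\,\frac{\tau_K\prod_t\mathrm{area}(t)}{\prod_\sigma\mathrm{vol}(\sigma)\prod_e72\,l_e^5}.
\]
The Dehn--Sommerville relations read
\begin{equation}\label{DS}
N_2=4N_1-10N_0+10\chi,\qquad N_4=2N_1-6N_0+6\chi .
\end{equation}
With $\mathrm{area}(t)=V_t/2$ and $\mathrm{vol}(\sigma)=V_\sigma/24$, they give $I=(2^83^6)^\chi\,w\,T(R;\nu)$. Here $\chi=2$. The volumes $\nu_0$ and $\nu_4$ are dual, so $w\,T(R;\nu)=1$ by Theorem~\ref{duality}.
\end{proof}

In particular the complex is not acyclic for $S^2\times S^2$, as Korepanov suspected. For simply connected $M$ it is acyclic only when $M$ is a homotopy sphere.

\subsection{The partition function}

We return to the regularized sum (\ref{Z}). Fix a finite presentation of $\pi$ with $k$ generators and relators $W_j$. Then $\Hom(\pi,\G)\subset\G^k$ is the zero set of the matrix-valued map $F(y)=(W_j(y)-1)_j$. Put $h^d=\dim H^d(M;\g_\rho)$. The space of cocycles $Z^1(\pi;\g_\rho)=\ker\dd F$ has dimension $10-h^0+h^1$.

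We call $\rho$, and any flat geometry with holonomy $\rho$, \emph{regular} if $\Hom(\pi,\G)$ is a submanifold of this dimension near $\rho$. By semicontinuity of the rank this is an open condition. Near a regular geometry, Lemma~\ref{develop} makes $\F$ a submanifold of dimension $4N_0-h^0+h^1$. By Theorem~\ref{main} this is $\dim\ker r_1$, so $T\F=\ker r_1$. We obtain an exact sequence
\[
0\to H^0\to R^0\to T\F\to H^1\to0 .
\]
Its last map is the variation of the holonomy, up to sign, because the cocycle $a$ of Step 2 is the variation of the gluing motions.

Choose volumes $\nu_2,\nu_3,\nu_4$, and define a density on $T\F$ by
\begin{equation}\label{mu}
\dd\mu=\frac{\prod_v\dd^4x_v}{\nu_0}\ T(M;\g_\rho;\nu)\,\nu_1 .
\end{equation}
It does not depend on $\nu_0$ or $\nu_1$. It is the product of the Lebesgue measure on the vertex positions, modulo the stabilizer of $\rho$, and the torsion measure on flat connections.

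Give $K^2$ the Euclidean metric in which the $J_t$ are orthonormal, and put
\[
D=\prod_eV_e^{-2}\ \ T\big(K^2/\im r_1\to K^3\to K^4;\ \nu_2,\nu_3,\nu_4\big),
\]
with the three terms in degrees $2,3,4$. The transposes of these two maps generate the shift symmetry of the spins and the relations among its parameters. Thus $D$ is the Faddeev--Popov determinant of this symmetry, and the factor $V_e^{-2}$ normalizes the three parameters at each edge. The ratio $\dd\mu/D$ does not depend on $\nu$.

Finally, for $U\subset\G^k$ let
\[
B_\eps(U)=\eps^{-5k}\int_Ue^{-|F(y)|^2/\eps}\,\dd y .
\]
Up to a power of $\eps$, this is the regularized $BF$ integral of the presentation. It involves only the group $\pi$.

\begin{theorem}\label{sum}
Let $E$ have any signature. If the support of $f$ does not meet $\F$, then $Z_\eps(f)$ is exponentially small as $\eps\to0$. On $\F$ the following hold.

\smallskip\noindent(a) Suppose that the flat geometries in the support of $f$ are regular, with a common value of $\kappa=3N_1-6N_0+h^2-h^3+h^4$. Then
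\[
\lim_{\eps\to0}\,(2\pi\eps)^{\kappa/2}Z_\eps(f)=\int_\F\frac fD\,\dd\mu .
\]

\noindent(b) Let $z=[\rho,x]$ be any flat geometry, and let $U$ be a relatively compact neighborhood of $\rho$ in $\G^k$. Let $f\ge0$ have $f(z)>0$ and sufficiently small support. Then there are a neighborhood $U'$ of $\rho$ and a constant $c>1$ such that, for small $\eps$,
\[
c^{-1}B_{\eps/c}(U')\ \le\ \eps^{(3N_1-6N_0+10\chi-10)/2}\,Z_\eps(f)\ \le\ c\,B_{c\eps}(U).
\]
\end{theorem}

\begin{proof}
For a definite normal plane, Poisson summation turns the $\lambda_t$-integral in (\ref{Z}) into the periodization of the Gaussian $(2\pi\eps)^{-1/2}e^{-\omega_t^2/2\eps}$. For a Lorentzian plane, write $\omega_t=(\theta,m)$, where $m$ is even by Section~\ref{flat}. The sum over $p_t$ then imposes $m=0$ in $\Z/4$, and the integral over $s_t$ gives the same Gaussian in $\theta$. This proves the first assertion. Near $\F$ we may regard $\omega$ as a smooth map to $K^2=\R^{N_2}$.

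\smallskip\noindent(a) Since $T\F=\ker r_1$, the function $|\omega|^2$ has a nondegenerate Hessian transverse to $\F$. By (\ref{DS}) and $\sum_d(-1)^dh^d=10\chi$,
\[
N_2-\operatorname{rank}r_1=N_2-N_1+4N_0-h^0+h^1=\kappa .
\]
Laplace's method gives
\[
\lim_{\eps\to0}(2\pi\eps)^{\kappa/2}Z_\eps(f)=\int_\F f\,\frac{\prod_tV_t}{\prod_\sigma V_\sigma}\,\frac{\prod_e\dd q_e}{\beta_2},
\]
where $\beta_2$ is the Euclidean volume on $\im r_1$.

Now compute $T(R;\nu)$ with this $\beta_2$ and with $\beta_1=\prod_v\dd^4x_v/\nu_0$. Then $c_0=1$ and $\prod_e\dd q_e/\beta_2=c_1\beta_1\nu_1$. The remaining factors $c_2^{-1}c_3c_4^{-1}$ equal $D\prod_eV_e^2$. Hence
\[
D\,\frac{\prod_tV_t}{\prod_\sigma V_\sigma}\,\frac{\prod_e\dd q_e}{\beta_2}=w\,T(R;\nu)\,\beta_1\nu_1 ,
\]
and this is $\dd\mu$ by Theorem~\ref{main}.

\smallskip\noindent(b) Fix a 4-simplex $\sigma_0$ of $\tilde\Delta$ and a lift of each vertex and edge of $\Delta$. Let $X_1$ be the space of geometries together with an embedding of $\sigma_0$, and let $F_1=\omega$. Let $X_2=\G^k\times E^{N_0}$ and $F_2=F$. Their dimensions are $d_1=N_1+10$ and $d_2=10k+4N_0$. We work in coordinates near the points defined by $(\rho,x)$.

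Define $\Phi\colon X_1\to X_2$ by continuing the embedding along fixed dual paths. These lead from $\sigma_0$ to its translates by the generators, and to simplices containing the lifted vertices. Define $\Psi\colon X_2\to X_1$ as follows. Write each vertex of $\sigma_0$, and of each lifted edge, as a fixed word in the generators applied to a lifted vertex. Evaluate these words in $\G$, and read off the labels and the embedding.

Both maps are smooth, and by Lemma~\ref{develop} they are mutually inverse on the zero sets. Checking this involves a fixed finite number of moves of a dual path across a hinge, or of insertions of a relator in a word. Off the zero sets, each such move changes the motions involved by $O(|F_1|)$, or by $O(|F_2|)$ respectively. Hence
\[
|F_2(\Phi a)|+|\Psi\Phi a-a|=O(|F_1(a)|),\qquad
|F_1(\Psi b)|+|\Phi\Psi b-b|=O(|F_2(b)|).
\]
On $X_1\times X_2$ consider
\[
S_1=|F_1(a)|^2+|b-\Phi a|^2,\qquad S_2=|F_2(b)|^2+|a-\Psi b|^2 .
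\]
Since $F_2$ and $\Psi$ are locally Lipschitz, the estimates give $S_2\le CS_1$ for some constant $C$. By symmetry, $S_1\le CS_2$.

Let $U_1,U_2$ be small neighborhoods with $\Phi(U_1)$ relatively compact in $U_2$. Integrate $e^{-S_1/\eps}\le e^{-S_2/C\eps}$ over $U_1\times U_2$. Doing the Gaussian integral over $b$ on the left and over $a$ on the right, we get
\[
\eps^{-d_1/2}\int_{U_1}e^{-|F_1|^2/\eps}\ \le\ C'\eps^{-d_2/2}\int_{U_2}e^{-|F_2|^2/C\eps}.
\]
The same holds with the indices exchanged. Now $Z_\eps(f)$ is bounded above and below by constant multiples of $\eps^{-N_2/2}\int e^{-|F_1|^2/2\eps}$, taken over two neighborhoods of the base point. Finally, $N_2-d_1+4N_0=3N_1-6N_0+10\chi-10$ by (\ref{DS}).
\end{proof}

Part (a) says that, once $D$ is inserted and the power of $\eps$ is removed, the state sum is the measure (\ref{mu}). We call this the \emph{gauge-fixed measure}. Part (b) says that even at singular connections the divergence is governed by $\pi$, $\rho$ and $\chi$, apart from the explicit exponent $3N_1-6N_0$.

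The exponent $\kappa$ equals $\operatorname{rank}(K^2\to K^3)+h^2$. Fixing the shift symmetry removes only the first term, and leaves a divergence $\eps^{-h^2/2}$. For simply connected $M$ this is $\eps^{-5b_2(M)}$. A finite answer then requires a volume $\nu_2$ on the extra zero modes, and the intersection form provides one.

When $\pi$ is finite we can carry out the remaining integral. Let $E$ be Euclidean. Every $\rho$ fixes a point, so it is conjugate to a homomorphism into $\SO(4)$, and these form finitely many conjugacy classes. Let $C_\rho\subset\SO(4)$ be the centralizer of $\rho$, with its induced Riemannian volume, and let $E^\rho$ be the fixed subspace.

Here $\g_\rho=\so(4)_\rho\oplus E_\rho$ has an invariant metric. We take the metric volume $\nu_0$, its dual $\nu_4$, and the volume $\nu_2$ of the intersection form. To fix the symmetry that moves the vertices, we choose $f$ on each component of $\F$ so that
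\[
\int_{E^{N_0}/E^\rho}f(\rho,x)\prod_v\dd^4x_v=1 ,
\]
where the volume of the translations $E^\rho$ is divided out.

\begin{corollary}
If $\pi$ is finite and $E$ is Euclidean, then every flat geometry is regular, and the gauge-fixed partition function is
\[
Z(M)=\int_\F f\,\dd\mu=\sum_{[\rho]\in\Hom(\pi,\SO(4))/\SO(4)}\frac1{\operatorname{vol}C_\rho}.
\]
It depends only on the fundamental group of $M$.
\end{corollary}

\begin{proof}
The universal cover is closed and simply connected, so $h^1=h^3=0$. By Weil's rigidity theorem \cite{We}, $h^1=0$ implies that the conjugacy class of $\rho$ is open in $\Hom(\pi,\G)$. Its dimension is $10-h^0$, so $\rho$ is regular.

By Theorem~\ref{duality}, $T(M;\g_\rho;\nu)=1$. The part of $\F$ with holonomy $[\rho]$ is the quotient of an open dense subset of $E^{N_0}$ by the free action of $C_\rho\ltimes E^\rho$. On it, (\ref{mu}) is the quotient measure. Its contribution is therefore $1/\operatorname{vol}C_\rho$.
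\end{proof}

\section{Outlook}\label{outlook}

We have extended the 2-categorical model of \cite{BF} to all signatures and identified its gauge-fixed measure with the adjoint Reidemeister torsion. This is the measure expected of $BF$ theory for the group of motions, and it gives a global counterpart to the local derivation in \cite{ADGRT}. It also shows that the invariant sees nothing beyond the homotopy type.

Three points are not settled here. At singular flat connections, Theorems~\ref{main} and \ref{duality} hold, but Theorem~\ref{sum} gives only bounds on the state sum and no leading coefficient. For infinite fundamental group we have identified the measure, but we do not claim that its total mass is finite, and it depends on a choice of volumes for the zero modes. Finally, we have used the full group $\SO(E)$. Restricting to its identity component splits some orbits according to time orientation and requires additional discrete labels.

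The proof of Theorem~\ref{main} uses little more than the rigidity of a simplex. It would be interesting to apply it to simplices of constant curvature, and to manifolds with boundary, where the torsion is no longer fixed by duality.

\end{document}
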